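\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of the Kim--Lee theorem]
{A short proof of the Kim--Lee theorem on non-Hopfian relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lee constructed a finitely presented non-Hopfian group that is hyperbolic
relative to a Hopfian subgroup. We give a short proof of their theorem, for the same
groups. The peripheral subgroup is an extension of a free product of finite groups by a
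residually finite group, and this reduces its Hopf property to Mal'cev's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{Hopfian} if all of its surjective endomorphisms are injective, and
\emph{residually finite} if its subgroups of finite index intersect trivially.
For finitely generated groups the second property implies the first, by a theorem of
Mal'cev~\cite{Malcev}. Osin~\cite[Problem~5.5]{Osin} asked whether a finitely generated
relatively hyperbolic group inherits the Hopf property from its peripheral subgroups.

There are positive results in this direction. Hyperbolic groups are Hopfian, by
Sela~\cite{Sela} in the torsion-free case and by Reinfeldt and Weidmann~\cite{RW} in
general. Groves and Hull~\cite{GH} showed that the stronger property of being
equationally noetherian does pass from the peripheral subgroups to the whole group.
Nevertheless, Kim and Lee~\cite{KL} answered Osin's question negatively. Kim, Arap kyzy
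and Lee~\cite{KAL} later gave a general construction and two further examples, in which
the Hopf property of the peripheral subgroup is quoted from \cite{KL} and from
\cite{ARV}, respectively.

The purpose of this paper is to give a short proof of the full theorem of Kim and Lee,
including that Hopf property.

\begin{theorem}[{\cite[Theorem~1.1]{KL}}]
\label{thm:main}
Define groups by
\begin{align*}
\bH_0&=\langle b,c \mid b^2=c^9=1,\ b^{-1}cb=c^{-1}\rangle,\\
\bH_1&=\langle \bH_0,s \mid s^{-1}bs=bc^{-3},\ s^{-1}cs=c\rangle,\\
\bH_2&=\langle \bH_1,t \mid t^{-1}st=s^3\rangle,\\
\bH&=\bH_2\ast\langle e,f \mid \emptyset\rangle,\\
\bK&=\langle \bH\ast\langle a\rangle,u,v \mid u^{-1}(bacb^{-1})u=a,\ v^{-1}av=tst^{-1}\rangle,\\
\bG&=\langle \bK,x,y \mid x^{-1}ux=c^3ec^3e^{-1},\ y^{-1}vy=c^3fc^3f^{-1}\rangle,
\end{align*}
where $\langle a\rangle$ is infinite cyclic. Then:
\begin{enumerate}[\rm (i)]
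\item $\bK$ is hyperbolic relative to $\bH$;
\item $\bG$ is hyperbolic relative to $\bH$;
\item $\bG$ is not Hopfian;
\item $\bH_2$ and $\bH$ are Hopfian.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof differs from that of \cite{KL} in two places.
\begin{enumerate}[\rm (1)]
\item The longest part of \cite{KL} is the proof of (iv). There a surjective endomorphism
$\varphi$ of $\bH_2$ is changed into the identity by a sequence of automorphisms, which
requires a cancellation analysis of the word $\varphi(t)$. The theorem of Dey and
Neumann~\cite{DN} on free products then gives the result for $\bH$. We never determine
$\varphi(t)$, and we treat $\bH_2$ and $\bH$ together without \cite{DN}. In each of these
groups the torsion elements generate a free product of infinitely many copies of $\bH_0$.
We show that $\varphi$ permutes the factors up to conjugacy, and apply Mal'cev's theorem
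to finitely many factors at a time.

\item For (i) and (ii), three maximal elementary subgroups are computed in \cite{KL} by
normal form arguments. We observe that $\bK$ and $\bG$ come from the same construction,
performed twice, and we identify these subgroups using homomorphisms to $\Z$.
\end{enumerate}
From \cite{KL} we keep the groups, the use of Osin's two theorems in (i) and (ii), the
endomorphism in (iii), and the fixed point argument in Proposition~\ref{prop:normalize}.
No result of \cite{KL} or \cite{KAL} is assumed.
\end{remark}

Section~\ref{sec:prelim} collects the general facts that we use.
Parts (i) and (ii) are proved in Section~\ref{sec:relhyp}, part (iii) in
Section~\ref{sec:nonhopf}, and part (iv) in Section~\ref{sec:hopf}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Relatively hyperbolic groups}

We follow the definition in \cite{Osin}: a group is hyperbolic relative to a collection
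$\mathbb{H}$ of subgroups if it has a finite presentation relative to $\mathbb{H}$ with a
linear relative isoperimetric inequality. For example, $H\ast\langle a\rangle$ is
hyperbolic relative to $H$, since no relators are needed. Apart from this example, we use
only the next two theorems. The second is due to Dahmani~\cite{Dahmani} for finitely
generated groups.

\begin{theorem}[{\cite[Theorem~4.3, Corollary~1.7]{OsinE}}]
\label{thm:elementary}
Let $A$ be hyperbolic relative to $\mathbb{H}$, and let $g\in A$ be an element of infinite
order that is not conjugate into any member of $\mathbb{H}$. Then $g$ lies in a unique
maximal virtually cyclic subgroup $E(g)$, and $A$ is hyperbolic relative to
$\mathbb{H}\cup\{E(g)\}$.
\end{theorem}

\begin{theorem}[{\cite[Corollary~1.4]{OsinD}}]
\label{thm:combination}
Let $A$ be hyperbolic relative to $\mathbb{H}\sqcup\{C\}$, where $C$ is finitely generated,
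and let $\iota$ be an embedding of $C$ into a member of $\mathbb{H}$. Then
$\langle A,z\mid z^{-1}gz=\iota(g),\ g\in C\rangle$ is hyperbolic relative to $\mathbb{H}$.
\end{theorem}

\subsection{Groups acting on trees}

All actions on trees are without inversions. Besides the Bass--Serre trees of amalgams and
HNN-extensions, we need two facts from \cite[Chapter~I, \S4]{Serre}. First, a finite group
acting on a tree fixes a vertex. Second, if edge stabilizers are trivial and some subtree
contains exactly one vertex or edge from each orbit, then the group is the free product of
the stabilizers of the vertices of that subtree.

\begin{lemma}
\label{lem:tree}
Let a group act on a tree with torsion-free edge stabilizers. Then each nontrivial finite
subgroup $Q$ fixes exactly one vertex, and this vertex is fixed by the normalizer of $Q$.
\end{lemma}

\begin{proof}
If $Q$ fixed two vertices, it would fix an edge between them. So it fixes exactly one, and
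the normalizer preserves the fixed set.
\end{proof}

\subsection{Residually finite groups}

Finitely generated linear groups are residually finite~\cite{Malcev}, and so are free
products of residually finite groups~\cite{Gruenberg}. By Mal'cev's theorem, a free
product of finitely many finitely generated linear groups is therefore Hopfian. We apply
this to finite groups, to $\Z$, and to the torsion-free linear group
\[
B=\langle s,t\mid t^{-1}st=s^3\rangle\cong\Z[1/3]\rtimes\Z,
\]
in which $s$ corresponds to $1\in\Z[1/3]$.

\section{Proof of Theorem~\ref{thm:main}{\rm (i)} and {\rm (ii)}}
\label{sec:relhyp}

Consider the following condition on a group $A$ with a subgroup $H$.
\begin{enumerate}
\item[$(\ast)$] $A$ is hyperbolic relative to $H$, and the normalizer of every nontrivial
finite subgroup of $A$ is conjugate into $H$.
\end{enumerate}

\begin{lemma}
\label{lem:gluing}
Let $(A,H)$ satisfy $(\ast)$. For $i=1,2$, let $h_i\in H$ have infinite order, and let
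$g_i\in A$ admit a homomorphism $\chi_i\colon A\to\Z$ with $\chi_i(H)=0$ and
$\chi_i(g_i)=1$. Suppose that $g_2$ is not conjugate into $\langle g_1\rangle$, and put
\[
A'=\langle A,z_1,z_2\mid z_1^{-1}g_1z_1=h_1,\ z_2^{-1}g_2z_2=h_2\rangle.
\]
Then $(A',H)$ satisfies $(\ast)$.
\end{lemma}

\begin{proof}
Because of $\chi_i$, the element $g_i$ has infinite order and is not conjugate into $H$.
Let $E$ be a virtually cyclic subgroup containing $g_i$. Then $E\cap\ker\chi_i$ is finite,
as it meets the finite index subgroup $\langle g_i\rangle$ of $E$ trivially. It is
normalized by $g_i$, so it is trivial by $(\ast)$. Thus $\chi_i$ is injective on $E$, and
$E=\langle g_i\rangle$.

Theorem~\ref{thm:elementary}, applied to $g_1$ and then to $g_2$, now shows that $A$ is
hyperbolic relative to $\{H,\langle g_1\rangle,\langle g_2\rangle\}$. Two applications of
Theorem~\ref{thm:combination} show that $A'$ is hyperbolic relative to $H$. Finally, by
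Lemma~\ref{lem:tree} for the Bass--Serre tree of $A'$, the normalizer of a nontrivial
finite subgroup of $A'$ is conjugate into $A$, and hence into $H$.
\end{proof}

\begin{proof}[Proof of {\rm (i)}]
The pair $(\bH\ast\langle a\rangle,\bH)$ satisfies $(\ast)$, by Lemma~\ref{lem:tree} for
the tree of the free product. Apply Lemma~\ref{lem:gluing} with
\[
g_1=a,\qquad g_2=bacb^{-1},\qquad h_1=h_2=tst^{-1},
\]
taking both $\chi_i$ to be the exponent sum in $a$. The retraction onto $\bH$ kills $g_1$
but not $g_2$, so $g_2$ is not conjugate into $\langle g_1\rangle$. The substitution
$z_1=v$, $z_2=uv$ identifies $A'$ with $\bK$. Hence $(\bK,\bH)$ satisfies $(\ast)$.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
Apply Lemma~\ref{lem:gluing} to $(\bK,\bH)$ with
\[
g_1=u,\qquad g_2=v,\qquad h_1=c^3ec^3e^{-1},\qquad h_2=c^3fc^3f^{-1},
\]
taking $\chi_1$ and $\chi_2$ to be the exponent sums in $u$ and $v$. The map $\chi_2$
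shows that $v$ is not conjugate into $\langle u\rangle$. Each $h_i$ has infinite order,
being cyclically reduced of length four in $\bH_2\ast\langle e,f\rangle$. Here $A'=\bG$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}{\rm (iii)}}
\label{sec:nonhopf}

The group $\bH_0$ is dihedral of order $18$, and $b\mapsto bc^{-3}$, $c\mapsto c$ is an
automorphism of order $3$. Therefore
\begin{equation}
\label{eq:H1}
\bH_1=\bH_0\rtimes\langle s\rangle,\qquad\text{and $s^3$ is central in $\bH_1$.}
\end{equation}
Following \cite{KL}, let $\psi$ fix $b,t,e,f,x,y$ and send
\[
c\mapsto c^3,\qquad s\mapsto s^3,\qquad a\mapsto s,\qquad u\mapsto 1,\qquad v\mapsto 1.
\]
The relations of $\bH$ are preserved, by \eqref{eq:H1} and $c^9=1$. The two further
relations of $\bK$ become $bsc^3b^{-1}=s$ and $s=ts^3t^{-1}$, which are rearrangements of
relations of $\bH_2$. In the last two relations of $\bG$, both sides become trivial. So
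$\psi$ is an endomorphism of $\bG$.

Its image contains $b,c^3,s,t,e,f,x,y$. It therefore contains, in turn,
\begin{gather*}
u=xc^3ec^3e^{-1}x^{-1},\qquad v=yc^3fc^3f^{-1}y^{-1},\\
a=vtst^{-1}v^{-1},\qquad c=a^{-1}b^{-1}uau^{-1}b.
\end{gather*}
Thus $\psi$ is surjective. It kills $c^3$, which is nontrivial because $\bH_0$ embeds in
$\bG$. This proves (iii).

\section{Proof of Theorem~\ref{thm:main}{\rm (iv)}}
\label{sec:hopf}

We show that $\Gamma=\bH_2\ast F$ is Hopfian for every free group $F$ of finite rank.
Ranks $0$ and $2$ give (iv). The group $P=B\ast F$ is torsion-free and Hopfian, and the
presentations show that
\[
\Gamma=\bH_1\ast_{\langle s\rangle}P.
\]
Let $T$ be the Bass--Serre tree of this amalgam. Let $\rho\colon\Gamma\to P$ be the
retraction that kills $b$ and $c$. Its kernel $M$ is the normal closure of $\bH_0$.

\begin{lemma}
\label{lem:free}
Put $I=P/\langle s\rangle$, and $M_i=p\bH_0p^{-1}$ for $i=p\langle s\rangle\in I$. Then $M$
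is the free product of the subgroups $M_i$, $i\in I$.
\end{lemma}

\begin{proof}
The group $M$ meets every conjugate of $P$, and so every edge stabilizer, trivially. The
star of the vertex $P$ has edges $p\langle s\rangle\in I$, ending at the vertices $p\bH_1$.
Since $\Gamma=M\rtimes P$ and $\rho(\bH_1)=\langle s\rangle$, this star contains exactly
one vertex or edge from each $M$-orbit. The stabilizer of $p\bH_1$ in $M$ is
$p\bH_0p^{-1}$.
\end{proof}

Thus $\Gamma$ is a graph-wreath product in the sense of \cite{KM}, over a graph without
edges. As for ordinary wreath products (compare \cite{BF}), we first reduce the problem to
the base group $M$.

Fix a surjective endomorphism $\varphi$ of $\Gamma$. Since $M$ is generated by finite
subgroups and $P$ is torsion-free, $\rho\varphi$ kills $M$. So
$\rho\varphi=\bar\varphi\rho$ for a surjective endomorphism $\bar\varphi$ of $P$. As $P$ is
Hopfian, $\bar\varphi$ is an automorphism. Hence $\varphi^{-1}(M)=M$, and so
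\begin{equation}
\label{eq:base}
\ker\varphi\le M\qquad\text{and}\qquad\varphi(M)=M.
\end{equation}

\begin{proposition}
\label{prop:normalize}
After composing $\varphi$ with an inner automorphism, we have $\varphi(\bH_0)\le\bH_0$ and
$\varphi(s)=s^r$ for some $r\in\Z$.
\end{proposition}

\begin{proof}
By \eqref{eq:base}, the finite group $\varphi(\bH_0)$ is nontrivial, so it fixes a unique
vertex $o$ of $T$ by Lemma~\ref{lem:tree}. Since $P$ is torsion-free, we may conjugate so
that $o$ is the vertex $\bH_1$. Then $\varphi(\bH_0)\le\bH_0$ by \eqref{eq:H1}. The element
$\varphi(s)$ normalizes $\varphi(\bH_0)$, so it fixes $o$. It also fixes $\varphi(t)o$,
because $st=ts^3$.

If $\varphi(t)o=o$, then $\bar\varphi(s)$ and $\bar\varphi(t)$ both lie in
$\rho(\bH_1)=\langle s\rangle$. This is impossible, as $s$ and $t$ do not commute and
$\bar\varphi$ is injective. Hence $\varphi(s)$ fixes an edge at $o$, that is,
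$\varphi(s)\in h\langle s\rangle h^{-1}$ for some $h\in\bH_1$. Conjugating by $h^{-1}$,
which preserves $\bH_0$, finishes the proof.
\end{proof}

From now on $\varphi$ is normalized in this way.

\begin{proposition}
\label{prop:exponent}
We have $r=\pm1$.
\end{proposition}

\begin{proof}
Since $\bar\varphi(s)=s^r$, the element $\bar\varphi^{-1}(s)$ is an $r$-th root of $s$ in
$P$. Its image in the retract $B=\Z[1/3]\rtimes\Z$ is again such a root, and so lies in
$\Z[1/3]$. Hence $r$ is a unit of $\Z[1/3]$, and it remains to show that $3\nmid r$.

Suppose that $3\mid r$. By \eqref{eq:H1}, $\varphi(s)$ commutes with $\varphi(b)$, so the
relation $s^{-1}bs=bc^{-3}$ gives $\varphi(c)^3=1$. As $\varphi(c)\in\bH_0$, this means
that $\varphi(c)\in\langle c^3\rangle$. Every homomorphism $\alpha\colon\Gamma\to S_3$
kills $c^3$, because $c^9=1$ and $S_3$ has no element of order $9$. So every
$\alpha\varphi$ kills $c$.

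Now we use Mal'cev's counting argument. Since $\varphi$ is surjective,
$\alpha\mapsto\alpha\varphi$ is an injection of the finite set
$\operatorname{Hom}(\Gamma,S_3)$ into itself, and hence a bijection. So every homomorphism
$\Gamma\to S_3$ kills $c$. But $b\mapsto(1\,2)$, $c\mapsto(1\,2\,3)$, with all other
generators sent to the identity, defines one that does not.
\end{proof}

\begin{proposition}
\label{prop:injective}
The endomorphism $\varphi$ is injective.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:exponent}, the automorphism $\bar\varphi$ maps $\langle s\rangle$
onto itself. It therefore induces a permutation $\pi$ of $I=P/\langle s\rangle$. For
$i=p\langle s\rangle$, write $\varphi(p)=m\bar\varphi(p)$ with $m\in M$. Then
\begin{equation}
\label{eq:factors}
\varphi(M_i)\le\varphi(p)\bH_0\varphi(p)^{-1}=mM_{\pi(i)}m^{-1}.
\end{equation}

For a finite set $J\subset I$, let $N_J$ be the normal closure in $M$ of all $M_i$ with
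$i\notin J$. By Lemma~\ref{lem:free}, the subgroup $\langle M_j: j\in J\rangle$ is a free
product of $|J|$ copies of $\bH_0$, and it maps isomorphically onto $M/N_J$. Since $\pi$ is
injective, \eqref{eq:factors} gives $\varphi(N_J)\le N_{\pi(J)}$. By \eqref{eq:base},
$\varphi$ thus induces a surjection
\[
M/N_J\longrightarrow M/N_{\pi(J)}.
\]
These two groups are isomorphic and Hopfian, so the surjection is injective. As
$\ker\varphi\le M$, we conclude that $\ker\varphi\le N_J$ for every finite $J$.

Each $g\in\ker\varphi$ lies in $\langle M_j: j\in J\rangle$ for some finite $J$, and this
subgroup meets $N_J$ trivially. Hence $g=1$.
\end{proof}

So $\Gamma$ is Hopfian, and the proof of Theorem~\ref{thm:main} is complete.

\begin{remark}
In the arXiv version of \cite{KL}, the case $\varphi(c)\in\langle c^3\rangle$ is excluded
in Proposition~6.3 by identifying the quotient of $\bH_2$ by the normal closure of
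$\{b,c^3,s\}$ with $(\Z/3\Z)\ast\Z$. That quotient is in fact infinite cyclic, since
killing $b$ kills $c$. The argument with $S_3$ in Proposition~\ref{prop:exponent} replaces
this step.
\end{remark}

\end{document}
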